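\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{A short proof of bubble tree convergence for approximate harmonic maps under weak anchoring conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Wang on the bubbling of weakly anchored approximate harmonic maps with $L^2$-bounded tension fields in dimension two. After a correction that is bounded in $H^2$, such maps can be reflected across the boundary, so that no analysis of boundary necks or boundary singularities is needed.
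\end{abstract}

\section{Introduction}

A nematic liquid crystal is weakly anchored when the wall of its container favors a molecular direction without imposing it. In the one-constant model this is expressed by adding a boundary penalty to the Dirichlet energy. Given a bounded smooth domain $\Omega\subset\R^2$, a compact smooth submanifold $N\subset\R^L$ without boundary, a map $g:\partial\Omega\to N$ and a constant $w\ge0$, one considers
$$E(u)=\frac12\int_\Omega|\nabla u|^2+\frac w2\int_{\partial\Omega}|u-g|^2,\qquad u\in H^1(\Omega,N).$$
Write $\mathbb P(y)$ for the orthogonal projection onto $T_yN$, $A$ for the second fundamental form of $N$, and $\nu$ for the outer unit normal of $\Omega$. The tension field of $u\in H^2(\Omega,N)$ is
$$\tau(u)=\Delta u+A(u)(\nabla u,\nabla u)=\mathbb P(u)\Delta u.$$
The Euler--Lagrange system of $E$ is the case $\tau=0$ of \eqref{WA} below.

Away from the boundary, sequences with bounded energy and $L^2$-bounded tension fields have been understood since the 1990s. Following Sacks--Uhlenbeck \cite{SU}, the energy identity was proved in \cite{Jost,Parker} for harmonic maps and in \cite{Qing,DT,W96} for approximate ones, and the absence of necks in \cite{Parker,QT,LW}. See \cite{LZ,WWZ,W17} for rougher tension fields. At the boundary, Jost--Liu--Zhu treated free boundary conditions, including $\partial_\nu u=0$, in \cite{JLZ1} and Dirichlet conditions in \cite{JLZ2}. Weak anchoring was treated by Huang--Wang \cite{HW}, whose main theorem we reprove here.

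\begin{definition}
We call $u\in H^2(\Omega,N)$ a weakly anchored approximate harmonic map with data $(\tau,g,w)$ if
\begin{equation}\label{WA}
\begin{cases}
\Delta u+A(u)(\nabla u,\nabla u)=\tau & {\rm in}\ \Omega,\\
\partial_\nu u+w\,\mathbb P(u)(u-g)=0 & {\rm on}\ \partial\Omega,
\end{cases}
\end{equation}
where $\tau\in L^2(\Omega,T_uN)$, $g\in H^{\frac12}(\partial\Omega,N)$ and $w\ge0$.
\end{definition}

We identify $\mathbb S^2$ with $\R^2\cup\{\infty\}$ and put $d(x)=\dist(x,\partial\Omega)$.

\begin{theorem}[Huang--Wang]\label{main}
Let $u_n\in H^2(\Omega,N)$ be weakly anchored approximate harmonic maps with data $(\tau_n,g_n,w_n)$ such that
\begin{equation}\label{bound}
\sup_n\Big\{\|\nabla u_n\|_{L^2(\Omega)}+\|\tau_n\|_{L^2(\Omega)}+\|g_n\|_{H^{\frac12}(\partial\Omega)}+w_n\Big\}<\infty.
\end{equation}
Along a subsequence,
\begin{equation}\label{weak}
u_n\rightharpoonup u\ {\rm in}\ H^1(\Omega),\quad \tau_n\rightharpoonup\tau\ {\rm in}\ L^2(\Omega),\quad
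g_n\rightharpoonup g\ {\rm in}\ H^{\frac12}(\partial\Omega),\quad w_n\to w,
\end{equation}
and there are $m\ge0$, nonconstant harmonic maps $\omega_1,\dots,\omega_m\in C^\infty(\mathbb S^2,N)$, points $x_n^i\in\Omega$ and positive scales $r_n^i\to0$ with the following properties.
\begin{itemize}
\item[(i)] The map $u$ lies in $H^2(\Omega,N)$ and is a weakly anchored approximate harmonic map with data $(\tau,g,w)$.
\item[(ii)] If $i\ne j$, then
\begin{equation}\label{sep}
\frac{r_n^i}{r_n^j}+\frac{r_n^j}{r_n^i}+\frac{|x_n^i-x_n^j|}{r_n^i+r_n^j}\to\infty.
\end{equation}
\item[(iii)] {\rm (energy identity)}
$$\lim_{n\to\infty}\int_\Omega|\nabla u_n|^2=\int_\Omega|\nabla u|^2+\sum_{i=1}^m\int_{\mathbb S^2}|\nabla\omega_i|^2.$$
\item[(iv)] {\rm (oscillation convergence)} With $\omega_n^i=\omega_i\big(\frac{\cdot-x_n^i}{r_n^i}\big)-\omega_i(\infty)$,
$$\lim_{n\to\infty}\Big\|u_n-u-\sum_{i=1}^m\omega_n^i\Big\|_{L^\infty(\Omega)}=0.$$
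\end{itemize}
\end{theorem}

We add three comments. The numbering of \cite{HW} always refers to its arXiv version.

\smallskip
\noindent(1) This is \cite[Theorem 1.2]{HW}, with the misprint $L^2(\Omega)$ for $L^2(\mathbb S^2)$ in the bubble energies corrected.

\smallskip
\noindent(2) The proof also gives the convergence in (iv) in $H^1(\Omega)$. For (ii)--(iv), the boundary condition is used only to bound $\partial_\nu u_n$ in $L^\infty\cap H^{\frac12}(\partial\Omega)$.

\smallskip
\noindent(3) The companion result \cite[Theorem 1.3]{HW} on Dirichlet data is a separate statement and is not reproved here. In fact its energy identity needs a stronger hypothesis than the one stated there. On the unit disc, the harmonic maps $u_n=\exp(in^{-1/2}\operatorname{Re}z^n)$ into $\mathbb S^1$ tend uniformly to $1$. Their traces satisfy $|h_n(x)-h_n(y)|^2\le\min\{n|x-y|^2,4/n\}$, so $\|h_n\|^2_{H^{1/2}(I)}\le C|I|$ for measurable $I\subset\partial\Omega$, in the Gagliardo norm. Thus (A1) and (A2) of \cite{HW} hold. Yet $\int|\nabla u_n|^2=\pi$, and every harmonic sphere in $\mathbb S^1$ is constant.

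\medskip
The proof in \cite{HW} is the only earlier one we know of. It quotes the interior bubbling theorem (Theorem \ref{interior} below) and then builds a boundary counterpart of that theory: a Rellich inequality, small-energy estimates, a Pohozaev inequality, decay on half-annular necks and removal of boundary singularities.

We quote the same interior theorem, but need none of these boundary results. Instead we replace $u_n$ by a map $v_n$ into $N$ with $\partial_\nu v_n=0$, and reflect. The difference $v_n-u_n$ is bounded in $H^2$, so it does not affect the bubbling. The obvious candidate for $v_n$ is the projection to $N$ of $u_n+d\,F_n$, where $F_n$ extends $\partial_\nu u_n$. This changes the tension field by terms of size $d\,|\nabla u_n|^2$, a quantity that is unbounded in $L^2$ when bubbles form. The new observation is that it is controlled outside a bounded number of Whitney squares, and that switching the correction off on one such square has a bounded cost in $H^2$, however small the square is. Reflection itself is a classical tool for harmonic maps with free boundary; see \cite{GJ,Scheven,JLZ1}.

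Section 2 recalls the interior theory and constructs the cutoff. Section 3 constructs the correction, and Section 4 proves Theorem \ref{main}.

\section{Some interior results for approximate harmonic maps}

We use two known results on harmonic maps. The first is that a nonconstant harmonic map $\mathbb S^2\to N$ is weakly conformal and its differential has only isolated zeros \cite[\S1]{SU}. The second is the interior theorem of Ding--Tian \cite{DT} and Qing--Tian \cite{QT}; see also \cite{W96,LW}. We state it in local form, as it is used in \cite[\S5]{HW}. See \cite[Theorem 1.1 and \S4]{LZ} for the local setting and \cite[Theorem 1.2]{W17} for the formulation \eqref{noneck}.

\begin{theorem}\label{interior}
Let $G\subset\R^2$ be a bounded open set, and let $V_n\in H^2(G,N)$ have $\nabla V_n$ and $\tau(V_n)$ bounded in $L^2(G)$. Along a subsequence, there are $V\in H^2_{\rm loc}(G,N)$, $k\ge0$, nonconstant harmonic maps $\beta_1,\dots,\beta_k\in C^\infty(\mathbb S^2,N)$, points $y_n^i\to y^i\in G$ and scales $r_n^i\to0$, separated as in \eqref{sep}, such that $V_n(y_n^i+r_n^i\,\cdot)\rightharpoonup\beta_i$ in $H^1_{\rm loc}(\R^2)$ and
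\begin{equation}\label{noneck}
V_n-V-\sum_{i=1}^k\beta_n^i\to0\quad{\rm in}\ L^\infty_{\rm loc}(G),\qquad
\beta_n^i=\beta_i\Big(\frac{\cdot-y_n^i}{r_n^i}\Big)-\beta_i(\infty).
\end{equation}
\end{theorem}

The next lemma gives a substitute for the distance function that vanishes where the energy concentrates. From now on $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{lemma}\label{weight}
Let $\delta>0$, and let $u\in H^2(\Omega,N)$ satisfy $\|\nabla u\|_2+\|\tau(u)\|_2\le\Lambda$. Then there is $\psi\in C^\infty(\overline\Omega)$, with $0\le\psi\le\min\{d,\delta\}$ and $\psi=d$ near $\partial\Omega$, such that
\begin{equation}\label{psi}
\|\nabla\psi\|_\infty+\|\Delta\psi\|_2+\big\|\psi|\nabla u|^2\big\|_2+\|\psi\Delta u\|_2\le C(\Omega,N,\Lambda,\delta).
\end{equation}
\end{lemma}

\pf Take a Whitney decomposition of $\Omega$ into squares $Q$ of side $\ell_Q$ \cite[Chapter VI]{Stein}. The concentric doubles $2Q$ lie in $\Omega$, the distance $d$ is comparable to $\ell_Q$ on $2Q$, and hence the $2Q$ have bounded overlap. Choose $\eta_Q\in C_c^\infty(2Q,[0,1])$ with $\eta_Q=1$ on $Q$ and $|\nabla^j\eta_Q|\le C\ell_Q^{-j}$ for $j=1,2$. Put $e_Q=\|\nabla u\|_{L^2(2Q)}$.

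We first recall the usual small-energy computation \cite{SU,DT}. Let $X=\|\eta_Q|\nabla u|^2\|_2$, which is finite since $u\in H^2$, and let $\bar u$ be the mean of $u$ on $2Q$. The identity $\|\nabla^2\phi\|_2=\|\Delta\phi\|_2$ for $\phi=\eta_Q(u-\bar u)$, Poincar\'e's inequality and the bound
\begin{equation}\label{lap}
|\Delta u|\le C|\nabla u|^2+|\tau(u)|
\end{equation}
give $\|\eta_Q\nabla^2u\|_2\le C\big(X+\|\tau(u)\|_{L^2(2Q)}+e_Q/\ell_Q\big)$. By the Sobolev and Cauchy--Schwarz inequalities,
$$X\le C\big\|\nabla(\eta_Q|\nabla u|^2)\big\|_1\le C_0\,e_Q\big(X+\|\tau(u)\|_{L^2(2Q)}+e_Q/\ell_Q\big),$$
where $C_0=C_0(N)$. Call $Q$ \emph{good} if $C_0e_Q\le\frac12$, and \emph{bad} otherwise. For a good square we absorb $X$ and obtain
\begin{equation}\label{good}
\int_Qd^2|\nabla u|^4\le C\ell_Q^2X^2\le C\int_{2Q}\big(|\nabla u|^2+|\tau(u)|^2\big).
\end{equation}

Since $\sum_Qe_Q^2\le C\Lambda^2$, there are at most $C\Lambda^2$ bad squares. Fix $\rho\in C^\infty(\overline\Omega)$, independent of $u$, with $0\le\rho\le\min\{d,\delta\}$ and $\rho=d$ near $\partial\Omega$. Define
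$$\psi=\rho\chi,\qquad \chi=\prod_{Q\ {\rm bad}}(1-\eta_Q),\qquad B=\bigcup_{Q\ {\rm bad}}2Q.$$
The product is finite, so $\psi$ is smooth and equals $d$ in some neighborhood of $\partial\Omega$ (which depends on $u$). For $j=1,2$ we have $|\nabla^j\chi|\le Cd^{-j}{\bf 1}_B$. As $\rho\le d$, it follows that
$$|\nabla\psi|\le C,\qquad|\Delta\psi|\le C+Cd^{-1}{\bf 1}_B.$$
Now $\int_{2Q}d^{-2}\le C$ for every $Q$, whatever its size, and therefore $\|\Delta\psi\|_2\le C$. Finally, $\psi$ vanishes on the bad squares and $\psi\le d$. Summing \eqref{good} over the good squares thus bounds the third term of \eqref{psi}, and \eqref{lap} then bounds the fourth. \qed

\section{Removal of the Neumann data at the boundary}

The following lemma is the heart of the proof. It makes no smallness assumption.

\begin{lemma}\label{correct}
Let $u\in H^2(\Omega,N)$ and $f=\partial_\nu u$ satisfy
$$\|\nabla u\|_2+\|\tau(u)\|_2+\|f\|_{L^\infty(\partial\Omega)}+\|f\|_{H^{\frac12}(\partial\Omega)}\le\Lambda.$$
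Then there is $v\in H^2(\Omega,N)$ with $\partial_\nu v=0$ on $\partial\Omega$ and
$$\|v-u\|_{H^2(\Omega)}+\|\tau(v)\|_2\le C(\Omega,N,\Lambda).$$
\end{lemma}

\pf Choose $\kappa>0$ so that the nearest point projection $\Pi$ onto $N$ is smooth on the closed $\kappa$-neighborhood of $N$. Let $\psi$ be given by Lemma \ref{weight} with $\delta=\kappa/\Lambda$, and let $F\in H^1(\Omega,\R^L)$ be the harmonic extension of $f$. The maximum principle, the interior gradient estimate and Dirichlet's principle give
$$|F|\le\Lambda,\qquad d\,|\nabla F|\le C,\qquad\|\nabla F\|_2\le C.$$
Put $\xi=\psi F\in H^1_0(\Omega,\R^L)$. Then $\Delta\xi=F\Delta\psi+2\nabla\psi\cdot\nabla F$, so Lemma \ref{weight} yields
\begin{equation}\label{xi}
|\xi|\le\Lambda\psi\le\kappa,\qquad|\nabla\xi|\le C,\qquad\|\Delta\xi\|_2\le C.
\end{equation}
In particular $\xi\in H^2(\Omega)$. Moreover $\partial_\nu\xi=-f$. Indeed, this is clear for smooth data, since $\psi=d$ near $\partial\Omega$. It follows in general by density, since for fixed $\psi$ the linear map $f\mapsto\psi F$ is continuous from $H^{\frac12}(\partial\Omega)$ to $H^2(\Omega)$.

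Define
$$v=\Pi(u+\xi)\in H^2(\Omega,N).$$
On $\partial\Omega$ we have $v=u$ and $\partial_\nu v=D\Pi(u)(f-f)=0$. The chain rule, applied to $v$ and to $u=\Pi(u)$, gives
\begin{align*}
\Delta(v-u)={}&\big[D\Pi(u+\xi)-D\Pi(u)\big]\Delta u+\big[D^2\Pi(u+\xi)-D^2\Pi(u)\big](\nabla u,\nabla u)\\
&+D\Pi(u+\xi)\Delta\xi+D^2\Pi(u+\xi)(2\nabla u+\nabla\xi,\nabla\xi).
\end{align*}
Hence, by \eqref{xi},
$$|\Delta(v-u)|\le C\big(\psi|\Delta u|+\psi|\nabla u|^2+|\Delta\xi|+|\nabla u|+1\big).$$
The right side is bounded in $L^2$ by \eqref{psi} and \eqref{xi}. Since $v-u$ vanishes on $\partial\Omega$, the $H^2$ estimate for the Dirichlet problem gives $\|v-u\|_{H^2(\Omega)}\le C$. Lastly,
$$\tau(v)=\tau(u)+\big(\mathbb P(v)-\mathbb P(u)\big)\Delta u+\mathbb P(v)\Delta(v-u),$$
and $|\mathbb P(v)-\mathbb P(u)|\le C\psi$. So \eqref{psi} also gives $\|\tau(v)\|_2\le C$. \qed

\section{Proof of Theorem \ref{main}}

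We pass to subsequences freely. By \eqref{bound} we may assume \eqref{weak}. By compactness of the embeddings, $u_n\to u$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$, and $g_n\to g$ in $L^2(\partial\Omega)$. In particular $u$ and $g$ take values in $N$.

\medskip
\noindent{\it Step 1. Correction and reflection.}
The map $(p,q)\mapsto\mathbb P(p)(p-q)$ is bounded and Lipschitz on $N\times N$. By \eqref{bound} and the trace theorem,
$$f_n:=\partial_\nu u_n=-w_n\mathbb P(u_n)(u_n-g_n)$$
is therefore bounded in $L^\infty\cap H^{\frac12}(\partial\Omega)$. Let $v_n$ be obtained from $u_n$ by Lemma \ref{correct}. Since $H^2(\Omega)$ embeds compactly in $C^0(\overline\Omega)$, we may assume that
\begin{equation}\label{z}
u_n-v_n\to z\quad\hbox{uniformly on }\overline\Omega,\qquad z\in H^2(\Omega,\R^L).
\end{equation}

By Koebe's theorem \cite[Chapter 15]{Conway}, there is a biholomorphic map $\Phi$ from $\Omega$ onto a bounded domain $D$ whose boundary consists of finitely many disjoint circles. As $\partial\Omega$ is smooth, $\Phi$ extends to a smooth diffeomorphism $\overline\Omega\to\overline D$ \cite{BK}. In particular it is bi-Lipschitz.

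Put $V_n=v_n\circ\Phi^{-1}$ on $\overline D$, so that $\partial_\nu V_n=0$ on $\partial D$. Extend $V_n$ to a fixed small neighborhood $G$ of $\overline D$ by requiring $V_n=V_n\circ\sigma$ near each boundary circle, where $\sigma$ is the inversion in that circle. The Neumann condition makes the traces of $\nabla V_n$ from the two sides agree, so $V_n\in H^2(G,N)$. A conformal or anticonformal map $\Psi$ with stretch factor $\lambda$ satisfies $\tau(v\circ\Psi)=\lambda^2\,\tau(v)\circ\Psi$. Hence $\nabla V_n$ and $\tau(V_n)$ are bounded in $L^2(G)$, and Theorem \ref{interior} provides $V$, $\beta_i$, $y_n^i$ and $r_n^i$.

\medskip
\noindent{\it Step 2. Each bubble lies on one side of $\partial D$.}
We claim that $\dist(y_n^i,\partial D)/r_n^i\to\infty$ for every $i$. The reason is the classical Liouville property that is also used in \cite[\S5]{HW}; compare \cite{Lemaire}. Suppose the ratio is bounded along a subsequence. In the variable $(y-y_n^i)/r_n^i$, one of the boundary circles then subconverges to a line, and its inversion converges in $C^1_{\rm loc}$ to the reflection in that line. The rescaled maps converge to $\beta_i$ in $L^2_{\rm loc}$, so $\beta_i$ is invariant under this reflection. Its normal derivative therefore vanishes on the line. By weak conformality its tangential derivative vanishes there too. This is impossible, since the zeros of $\nabla\beta_i$ are isolated.

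We may thus number the bubbles so that, for all $n$, $y_n^i\in D$ if $i\le m$ and $y_n^i\notin\overline D$ if $i>m$. For $i>m$ the claim gives $\beta_n^i\to0$ uniformly on $D$. By \eqref{noneck} and \eqref{z},
\begin{equation}\label{unif}
u_n-(V\circ\Phi+z)-\sum_{i=1}^m\beta_n^i\circ\Phi\to0\quad\hbox{uniformly on }\Omega.
\end{equation}
Each $\beta_n^i\circ\Phi$ tends to $0$ in $L^2(\Omega)$. Consequently $u=V\circ\Phi+z\in H^2(\Omega,N)$.

\medskip
\noindent{\it Step 3. Proof of (ii) and (iv).}
For $i\le m$, using complex notation, set
$$x_n^i=\Phi^{-1}(y_n^i),\qquad x^i=\Phi^{-1}(y^i),\qquad\omega_i(\zeta)=\beta_i\big(\Phi'(x^i)\zeta\big).$$
Each $\omega_i$ is a nonconstant harmonic sphere. Since $\Phi$ is bi-Lipschitz, (ii) holds and $d(x_n^i)/r_n^i\to\infty$.

Write $x=x_n^i+r_n^i\zeta\in\Omega$ and fix $M>0$. For $|\zeta|\le M$, the quotient $(\Phi(x)-y_n^i)/r_n^i$ converges uniformly to $\Phi'(x^i)\zeta$. For $|\zeta|\ge M$, both expressions have modulus at least $cM$, where $c=c(\Phi)>0$. Since $\beta_i$ is continuous on $\R^2\cup\{\infty\}$, letting $n\to\infty$ and then $M\to\infty$ gives $\|\beta_n^i\circ\Phi-\omega_n^i\|_\infty\to0$. With \eqref{unif}, this proves (iv).

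\medskip
\noindent{\it Step 4. Proof of (iii).}
Let $R_n=u_n-u-\sum_{i\le m}\omega_n^i\in H^2(\Omega,\R^L)$. Green's formula gives
$$\int_\Omega|\nabla R_n|^2\le\|R_n\|_\infty\big(\|\Delta R_n\|_1+\|\partial_\nu R_n\|_{L^1(\partial\Omega)}\big).$$
The last factor is bounded. For the contribution of $u_n$ this follows from \eqref{lap} and the bound on $f_n$, and $u$ is a fixed $H^2$ map. For $\omega_n^i$, harmonicity and smoothness on $\mathbb S^2$ give
\begin{equation}\label{decay}
|\Delta\omega_n^i|\le C|\nabla\omega_n^i|^2,\qquad|\nabla\omega_n^i(x)|\le\frac{Cr_n^i}{(r_n^i)^2+|x-x_n^i|^2}.
\end{equation}
The last function is bounded in $L^2(\R^2)$. It is also bounded in $L^1(\partial\Omega)$, because $\partial\Omega$ has length at most $Ct$ in any disc of radius $t$. Thus (iv) implies $R_n\to0$ in $H^1(\Omega)$.

It remains to expand $\|\nabla u+\sum_i\nabla\omega_n^i\|_2^2$, which is standard (compare \cite{BC}). Since $d(x_n^i)/r_n^i\to\infty$, the energy of $\omega_n^i$ outside $\Omega$ tends to $0$. So we may integrate over $\R^2$, with $\nabla u$ extended by zero. The diagonal terms then give the right side of (iii).

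For the cross terms, put $x_n^0=0$ and $r_n^0=1$, and consider the isometries $T_n^ia=(r_n^i)^{-1}a\big((\cdot-x_n^i)/r_n^i\big)$ of $L^2(\R^2)$. Each cross term has the form $\langle T_n^ia,T_n^jb\rangle$ with $i\ne j$ and fixed $a,b\in L^2$. If $a,b\in C_c(\R^2)$, its modulus is at most $C\min\{r_n^i/r_n^j,r_n^j/r_n^i\}$, and it vanishes once $|x_n^i-x_n^j|/(r_n^i+r_n^j)$ is large. It therefore tends to $0$ by \eqref{sep}, which also holds when one index is $0$. By density the same is true for all $a,b\in L^2$. This proves (iii).

\medskip
\noindent{\it Step 5. Proof of (i).}
Let $\phi\in C^\infty(\overline\Omega,\R^L)$ vanish near $x^1,\dots,x^m$. Then
$$\int_\Omega\langle\nabla u_n,\nabla\phi\rangle=\int_\Omega\big\langle A(u_n)(\nabla u_n,\nabla u_n)-\tau_n,\phi\big\rangle+\int_{\partial\Omega}\langle f_n,\phi\rangle.$$
On the support of $\phi$, both $R_n$ and the $\omega_n^i$ tend to $0$ uniformly and in $H^1$, and hence so does $u_n-u$. Also $f_n\to-w\,\mathbb P(u)(u-g)$ in $L^2(\partial\Omega)$. So the identity passes to the limit. We know from Step 2 that $u\in H^2(\Omega,N)$, so we can integrate by parts. This gives both equations of \eqref{WA} almost everywhere off a finite set, and hence almost everywhere. In particular $\tau=\mathbb P(u)\Delta u\in L^2(\Omega,T_uN)$. This proves (i), and with it Theorem \ref{main}. \qed

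\end{document}
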